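\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\td}{\mathbf{td}}
\newcommand{\tw}{\mathbf{tw}}

\title{A Simpler Parameterized Algorithm for Treedepth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reidl, Rossmanith, S\'anchez Villaamil and Sikdar showed that, for an
$n$-vertex graph with a given tree decomposition of width~$w$, a treedepth
decomposition of height at most~$t$ can be found or ruled out in time
$2^{O(wt)}\cdot n$. We give a short, self-contained proof. Each bag
guesses the forest formed by its vertices and their ancestors, and marks
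every ancestor outside the bag with the direction in which it lies.
Guesses that agree on adjacent bags can always be glued into a treedepth
decomposition, because two vertices could collide only if $m-1$ arrows
covered a path with $m$ edges. The algorithm is deterministic, treats all
bags by one rule, and lowers the factor $2^{4wt}$ in the original running
time to $3^{(w+1)t}$.
\end{abstract}

\section{Introduction}

Treedepth, which also goes by the names vertex ranking number and minimum
elimination tree height, is a basic parameter in the theory of sparse
graphs~\cite{NOdM}. The treedepth $\td(G)$ is the least height of a rooted
forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its
ancestors. Computing it is NP-hard~\cite{Pot}, and under Turing reductions
it remains so on planar graphs of maximum degree three~\cite{Kuhn}.

The problem becomes tractable when the target height $t$ is small. Given a
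tree decomposition of width $w$, the ranking algorithm of Bodlaender et
al.~\cite{BDJ} tests $\td(G)\le t$ in time $2^{O(w^2t)}\cdot n^2$, by the
analysis in~\cite{RRSS}. Reidl, Rossmanith, S\'anchez Villaamil and
Sikdar~\cite[Theorem~1]{RRSS} improved this to
\begin{equation}\label{eq:old}
  O\bigl(2^{4wt+3w\log wt}\cdot wt\cdot n\bigr),
\end{equation}
including the construction of the forest, and deduced a
$2^{O(t^2)}\cdot n$ algorithm that needs only the graph. Nadara, Pilipczuk
and Smulewicz~\cite{NPS} later found a polynomial-space algorithm, which
counts suitably normalized forests by inclusion--exclusion. It runs on an
auxiliary treedepth decomposition of height $d$ in time
$2^{O(dt)}\cdot n^{O(1)}$, and its linear-time version is randomized.

We prove the theorem of Reidl et al.\ anew, with a bound
below~\eqref{eq:old}. Their tables describe decompositions of the part of
the graph processed so far. Later vertices must be inserted into these
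forests, and at a join two forests must be interleaved. To control this
they use a connected normal form, a universal root vertex, height
functions and topological generalizations, and they carry out two
inductions over three kinds of bags.

Our proof uses none of these. Each bag guesses its part of the \emph{final}
forest, so that no depth ever changes, and overlapping guesses are simply
glued. The one thing that can go wrong is that two vertices from distant
bags receive the same position. We prevent this by writing on each position
an arrow that points, in the tree decomposition, towards the vertex that
occupies it. What remains is to choose one guess per bag so that neighbors
agree. The three consequences drawn in~\cite{RRSS} follow as well:
\begin{itemize}
\item time $2^{2^{O(t)}}\cdot n$, starting from a depth-first search;
\item time $2^{O(t^2)}\cdot n$, starting from a treewidth approximation;
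\item time $2^{O(t\log t)}\cdot n$ on chordal graphs.
\end{itemize}

Several ingredients come from earlier work. Restricting a forest to the
ancestors of a bag, and counting such restrictions path by path, is due to
Reidl et al.~\cite{RRSS}. Forests with positions still to be filled, glued
along a common upper part, are used by Nadara et al.~\cite{NPS}, who also
point out that injectivity is what a dynamic program has to keep track of.
Pointing towards an object to show that it is unique is a standard device
in local certification. In particular, Bousquet, Feuilloley and
Pierron~\cite{BFP} certify treedepth by lists of ancestor identifiers and
spanning trees in~$G$. Our arrows live in the tree decomposition instead,
where they can replace the identifiers. Solving constraints along the edges
of a tree is classical~\cite{Fre}. What we add is the local
characterization of treedepth in Lemmas~\ref{lem:cut} and~\ref{lem:glue},
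which reduces the theorem to that classical task.

\section{Preliminaries}

Throughout, $G$ is a finite simple graph with $n$ vertices, $w$ and $t$ are
positive integers, and $k=w+1$. Logarithms are binary.

\subsection{Forests}

The elements of a rooted forest are called \emph{positions}. The \emph{root
path} of a position runs from the root of its tree down to it, and its
\emph{depth} is the number of positions on this path. The \emph{height} of
the forest is the largest depth. Two positions are \emph{comparable} if one
lies on the root path of the other. A forest may be empty.

\subsection{Treedepth and Treewidth}\label{sec:prelim}

\begin{definition}[Treedepth]
A \emph{treedepth decomposition} of $G$ consists of a rooted forest $F$ and
an injection $\psi\colon V(G)\to V(F)$ that sends adjacent vertices to
comparable positions. The least possible height of $F$ is $\td(G)$.
\end{definition}

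Unused positions can be removed in linear time, without increasing the
height, by attaching each used position to its nearest used proper
ancestor, if it has one. So we may take $V(F)=V(G)$ when convenient.

\begin{definition}[Tree decomposition]
A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag}
$W_x\subseteq V(G)$ at each \emph{node} $x$, such that every edge of $G$
lies within a bag and, for every vertex $v$, the nodes whose bags contain
$v$ form a nonempty subtree $T[v]$. Its \emph{width} is $\max_x|W_x|-1$,
and the least possible width is $\tw(G)$.
\end{definition}

As usual for linear time bounds, a given tree decomposition is taken to
have $O(n)$ nodes. (A longer one is shortened when it is read, by merging
each bag that is contained in its parent bag into that bag.) Replacing
each node of degree $d>3$ by a path of $d$ copies, we may assume that $T$
has \emph{maximum degree at most three}. We root $T$ at an arbitrary
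node~$r$.

If the width is at most $w$, adjacency in $G$ can be tested in time $O(k)$.
Indeed, of two adjacent vertices one lies in the topmost bag of the other.
So $G$ has at most $wn$ edges, and it suffices to store with each vertex
its neighbors in its topmost bag, which takes time $O(kn)$ in total.

\section{Dynamic Programming Algorithm}\label{sec:dp}

Fix $G$, $t$ and a tree decomposition of width at most $w$, prepared as
above.

\subsection{Main Algorithm}

We first describe what a bag guesses.

\begin{definition}[Sketch]
A \emph{sketch} at a node $x$ is a rooted forest of height at most $t$,
with one label on each position, such that:
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item every vertex of $W_x$ labels exactly one position, and every other
  position is labeled by a neighbor of $x$ in $T$, called its \emph{arrow};
\item every leaf is labeled by a vertex of $W_x$;
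\item adjacent vertices of $W_x$ label comparable positions.
\end{enumerate}
\end{definition}

An arrow $y$ reserves its position for a vertex that lies beyond the edge
$xy$. Two neighboring bags have to agree on the ancestors of their common
vertices, and on the side to which each of these ancestors belongs.

\begin{definition}[Trace and consistency]
Let $xy$ be an edge of $T$ and let $S=W_x\cap W_y$. The \emph{trace on
$xy$} of a sketch at $x$ is obtained by keeping only the root paths of the
positions with labels in $S$, and then replacing every label outside
$S\cup\{y\}$ by $x$. For a sketch at $y$, the roles of $x$ and $y$ are
exchanged, so both traces have their labels in $S\cup\{x,y\}$.

A family $(F_x)_{x\in V(T)}$, where $F_x$ is a sketch at $x$, is
\emph{consistent} if for every edge $xy$ of $T$ the traces of $F_x$ and
$F_y$ on $xy$ are isomorphic as labeled rooted forests.
\end{definition}

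For example, let $G$ be the path $abc$, with $W_x=\{a,b\}$ and
$W_y=\{b,c\}$. Suppose that $b$ is the child of a root $a$ in $F_x$ and the
child of a root $c$ in $F_y$. Then $a$ and $c$ compete for one position.
The traces detect this, as one has root label $x$ and the other has root
label $y$.

Algorithm~\ref{alg:main} searches for a consistent family. It treats
isomorphic traces as equal.

\begin{algorithm}[ht]
\small
\caption{consistent-sketches}\label{alg:main}
\KwIn{$G$, $t$ and a tree decomposition with root $r$ and degrees at most three.}
\KwOut{A consistent family of sketches, or \textsc{No} if there is none.}
\ForEach{node $x$ of $T$, children before parents}{
  $K_x\leftarrow$ the sketches at $x$ whose trace on $xy$ is in $R_y$
  for every child $y$\;
  \If{$x$ has a parent $z$}{
    $R_x\leftarrow$ the traces on $xz$ of the sketches in $K_x$, each
    stored with one sketch in $K_x$ that yields it\;
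  }
}
\If{$K_r=\varnothing$}{\Return \textsc{No}\;}
Choose $F_r\in K_r$\;
\ForEach{node $y\ne r$, parents before children}{
  $x\leftarrow$ the parent of $y$\;
  $F_y\leftarrow$ the sketch stored in $R_y$ with the trace of $F_x$ on $xy$\;
}
\Return $(F_x)_{x\in V(T)}$\;
\end{algorithm}

\subsection{Correctness of Algorithm~\ref{alg:main}}

We show that a treedepth decomposition can be cut into a consistent family,
that a consistent family can be glued into a treedepth decomposition, and
that the algorithm finds a consistent family if there is one.

\begin{lemma}\label{lem:cut}
If $\td(G)\le t$, then there is a consistent family of sketches.
\end{lemma}

\begin{proof}
Take a treedepth decomposition $F$ of height at most $t$ with $V(F)=V(G)$.
Let $F_x$ consist of $W_x$ and its ancestors in $F$. Label each $v\in W_x$
by itself. For any other $v$ in $F_x$, the subtree $T[v]$ lies in one
component of $T-x$; label $v$ by the neighbor of $x$ in that component.
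This is a sketch at $x$.

Both traces on an edge $xy$ consist of $S=W_x\cap W_y$ and its ancestors in
$F$, and in both each vertex of $S$ is labeled by itself. For any other
position $v$ of the traces, $T[v]$ lies on one side of the edge $xy$, say
that of $y$. In $F_x$ the label of $v$ is then $y$, which the trace keeps.
In $F_y$ it is $v$ or an arrow other than $x$, which the trace replaces
by~$y$. So the traces are equal.
\end{proof}

\begin{lemma}\label{lem:glue}
From a consistent family of sketches one can construct a treedepth
decomposition of $G$ of height at most $t$ in time $O(ktn)$.
\end{lemma}

\begin{proof}
Start with $F=F_r$ and add the other sketches, parents before children. At
a node $y$ with parent $x$, identify each position in the trace of $F_y$ on
$xy$ with its counterpart in $F_x$. Add the remaining positions of $F_y$ as
new positions, with the parents they have in $F_y$. The counterparts are
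found by walking up from the vertices of $W_x\cap W_y$ in both sketches, so
this step takes time $O(kt)$.

Traces are closed under taking ancestors, so no root path is ever altered.
Hence the result $F$ is a rooted forest of height at most $t$ that contains
every $F_x$ as a subforest. Each position of $F_y$ is either new or
inherited from the parent sketch, so the nodes whose sketches contain a
given position form a subtree of $T$. Moreover, the following holds for
every edge $xy$ of~$T$.
\begin{itemize}
\item[$(*)$] A position common to $F_x$ and $F_y$ is labeled by the same
  vertex in both, or has the arrow $y$ in $F_x$, or has the arrow $x$ in
  $F_y$.
\end{itemize}
Indeed, such a position belongs to the common trace, and the three cases
occur when its label there is a vertex, is $y$, or is $x$, respectively.

A vertex $v$ labels the same position in the sketches at any two adjacent
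nodes of $T[v]$, and hence at all nodes of $T[v]$. Call this position
$\psi(v)$. Every edge of $G$ lies within a bag, so by (S3) its ends are sent
to comparable positions.

Suppose that $\psi$ is not injective. Then some position $p$ is labeled by
different vertices in the sketches at two nodes. Choose two such nodes at
minimum distance $m\ge1$. All sketches on the path between them contain
$p$, and by minimality $p$ has an arrow at each of the $m-1$ inner nodes.
The first case of $(*)$ thus holds on no edge of the path, so each of its
$m$ edges has an arrow of $p$ pointing along it. But $p$ has only $m-1$
arrows on the path, and each points along a single edge, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dp}
Algorithm~\ref{alg:main} returns a consistent family if one exists, and
\textsc{No} otherwise.
\end{lemma}

\begin{proof}
If $(F_x)$ is a consistent family, then $F_x\in K_x$ for all $x$, by
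induction from the leaves, so $K_r\ne\varnothing$. Conversely, let
$K_r\ne\varnothing$. Once $F_x\in K_x$ has been chosen, its trace on the
edge to a child $y$ is in $R_y$, and the sketch stored there is a member of
$K_y$ with the same trace. So the second loop succeeds and its output is
consistent.
\end{proof}

\subsection{Running time of Algorithm~\ref{alg:main}}

Let $N=(k^2t\,3^t)^k$.

\begin{lemma}\label{lem:count}
For each node $x$, one can compute in time $O(k^3tN)$ a list of at most $N$
sketches at $x$ that contains every sketch at $x$ up to isomorphism.
\end{lemma}

\begin{proof}
By (S2), a sketch is the union of the root paths of the at most $k$
vertices of $W_x$. Add these paths in order of nondecreasing length. Each
step then attaches a new path that ends in a vertex of $W_x$ and otherwise
carries arrows. There are at most $k$ choices for the vertex. The new path
hangs below an existing position or starts a new tree, which gives at most
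$(k-1)t+1\le kt$ choices. Its arrows form a word of length less than $t$
over at most three letters, which gives fewer than $3^t$ choices.

So there are at most $N$ sequences of choices. We build the forest for each
and keep it if it is a sketch. The most expensive check is (S3), which
takes time $O(k+t)$ for each of at most $k^2$ pairs.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} can be implemented in time $O(k^3tNn)$.
\end{lemma}

\begin{proof}
For each edge $xy$ of $T$, number the elements of $S\cup\{x,y\}$, where
$S=W_x\cap W_y$. Encode a trace on $xy$ by listing the root paths of the
vertices of $S$ in order. For each position on such a path, record its label
and the first vertex of $S$ at or below it. Two entries describe the same
position exactly if they agree in depth and in this first vertex. Hence two
traces are isomorphic exactly if their codes are equal.

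A code has $O(kt\log k)$ bits and is computed in time $O(k^2t)$. If the sets
$R_x$ are kept as binary tries, a lookup or insertion takes no longer. Each
sketch needs at most three of these operations. By Lemma~\ref{lem:count},
each of the $O(n)$ nodes is therefore handled in time $O(k^3tN)$.
\end{proof}

Together the lemmas give the theorem of Reidl et al.\ with a smaller bound.

\begin{theorem}\label{thm:main}
Given an $n$-vertex graph $G$, an integer $t$ and a tree decomposition of
$G$ of width at most $w$, a deterministic algorithm decides whether
$\td(G)\le t$ and, if so, constructs a treedepth decomposition of height at
most $t$. It uses time and space
\[
  O\bigl(3^{(w+1)t}\cdot t^{w+2}\cdot(w+1)^{2w+5}\cdot n\bigr),
\]
and in particular $O(2^{4wt+3w\log wt}\cdot wt\cdot n)$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:main} and, if it returns a family, glue it. This is
correct by Lemmas~\ref{lem:cut}--\ref{lem:dp}. By Lemmas~\ref{lem:glue}
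and~\ref{lem:time} it takes time, and hence space, $O(k^3tNn)$, which is
the first bound. The second follows because for $w\ge1$ we have
$3^{(w+1)t}\le9^{wt}\le2^{4wt}$, $t^{w+2}\le t^{3w}$ and
$(w+1)^{2w+5}=O(w^{3w})$.
\end{proof}

The bound grows geometrically with $t$. Trying the heights $1,2,\dots,t$ in
turn thus gives a decomposition of minimum height within the same bound.

\section{A Simple Algorithm}

As in~\cite{RRSS}, a depth-first search can supply the tree decomposition.
We use the following standard facts.

\begin{proposition}[{\cite[Chapter~6]{NOdM}}]\label{prop:facts}
If $\td(G)\le t$, then $\tw(G)<t$, and $G$ has at most $tn$ edges and no
path on $2^t$ vertices.
\end{proposition}

Below, \emph{solving} \textsc{Treedepth} means deciding whether $\td(G)\le
t$ and, if so, constructing a decomposition of height at most $t$. Graphs
with more than $tn$ edges are rejected at once.

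\begin{corollary}\label{cor:simple}
\textsc{Treedepth} can be solved in time $2^{2^{O(t)}}\cdot n$, and in time
$2^{O(wt)}\cdot n$ if a tree decomposition of width at most $w$ is given.
\end{corollary}

\begin{proof}
Compute a depth-first search forest, and reject if its height is at least
$2^t$. Otherwise the root paths of its leaves, in the order visited, are the
bags of a tree decomposition of width less than $2^t$ whose tree is a path.
Theorem~\ref{thm:main} gives the first bound. This implies the second if
$w\ge2^t$. If $w<2^t$, then $\log(w+1)\le t$, and the bound of
Theorem~\ref{thm:main} is itself $2^{O(wt)}\cdot n$.
\end{proof}

\section{Fast Algorithm}

Again following~\cite{RRSS}, we get a narrower tree decomposition by
approximating the treewidth.

\begin{proposition}[\cite{BDD}]\label{prop:apx}
In time $2^{O(t)}\cdot n$ one can either conclude that $\tw(G)>t$ or
compute a tree decomposition of $G$ of width at most $5t+4$.
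\end{proposition}

\begin{corollary}
\textsc{Treedepth} can be solved in time $2^{O(t^2)}\cdot n$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:apx}. In the first outcome $\td(G)>t$ by
Proposition~\ref{prop:facts}. In the second, use Theorem~\ref{thm:main}
with $w=5t+4$.
\end{proof}

\section{Treedepth and Chordal Graphs}

When all bags are cliques there are far fewer sketches.

\begin{corollary}
On chordal graphs, \textsc{Treedepth} can be solved in time
$2^{O(t\log t)}\cdot n$ for $t\ge2$.
\end{corollary}

\begin{proof}
A tree decomposition whose bags are the at most $n$ maximal cliques can be
found in linear time~\cite{BP}. Reject if a bag has more than $t$ vertices.
The degree reduction of Section~\ref{sec:prelim} only copies bags, so by
(S2) and (S3) every sketch is a single path. It is therefore a word of
length at most $t$ over at most $t+3$ labels. In place of the enumeration
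in Lemma~\ref{lem:count}, test these at most $(t+4)^t$ words.
\end{proof}

\section{Conclusions and Further Research}

A graph has treedepth at most $t$ exactly if its tree decomposition carries
a consistent family of sketches. The $2^{O(wt)}\cdot n$ algorithm follows
from this statement by counting the sketches and passing over the tree
twice.

Like the algorithm of~\cite{RRSS}, and unlike that of~\cite{NPS}, ours uses
exponential space. Its exponent $wt$ comes from storing one arrow for every
ancestor of a bag. Whether treedepth can be computed in time
$2^{O(t)}\cdot n^{O(1)}$ is a well-known question~\cite{BNS}, which the
present argument leaves open.

\end{document}
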